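\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\OPT}{\operatorname{OPT}}

\begin{document}

\title{\bf\Large A short proof for the inducibility of oriented stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_{k,\ell}$ be the oriented star with $k$ out-leaves and $\ell$ in-leaves.
Hu, Ma, Norin and Wu determined its inducibility for all $k,\ell\ge1$ with $k+\ell\ge6$.
We give a short, self-contained proof of their theorem in this whole range.
\end{abstract}

\section{Introduction}

How many induced copies of a fixed graph can a large graph contain? The question goes back to
Pippenger and Golumbic~\cite{PG}. The answer is known only for special families; see
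\cite{BS} for complete bipartite graphs and \cite{LMZ} for recent progress on Tur\'an graphs.

The question makes equal sense for digraphs. Write $i(H,G)$ for the proportion of the
$|V(H)|$-element subsets of $V(G)$ that induce a copy of $H$. The \emph{inducibility} $i(H)$ is
the limit, as $n\to\infty$, of the largest value of $i(H,G)$ among digraphs $G$ on $n$ vertices.

The \emph{oriented star} $S_{k,\ell}$ consists of a center, $k$ leaves that receive an arc from
the center, and $\ell$ leaves that send an arc to it. Reversing all arcs shows that we may take
$k\ge\ell$. Falgas-Ravry and Vaughan~\cite{FV} found $i(S_{2,0})$ and $i(S_{3,0})$, and
Huang~\cite{Huang} found $i(S_{k,0})$ for every $k\ge2$. For stars with leaves of both kinds,
Hu, Ma, Norin and Wu proved the following.

\begin{thm}[\cite{HMNW}]\label{t:main}
Let $k\ge\ell\ge1$ be integers with $m=k+\ell\ge6$, and let
$c=\frac{(k-1)^{k-1}\ell^\ell}{(m-1)^{m-1}}$. Then
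$i(S_{k,\ell})=\frac{(m+1)!}{k!\,\ell!}\OPT$, where
\[
\OPT=2^{-m}\max_{0\le\alpha\le1}\left\{\alpha(1-\alpha)^m+(1-\alpha)\alpha^m\right\}
\qquad\text{if }k=\ell,
\]
and, if $k>\ell$, $\OPT$ is the maximum over $(\alpha,d)\in[0,\frac12]\times[0,\frac km]$ of
\[
F(\alpha,d)=\alpha(1-\alpha)^md^k(1-d)^\ell+c(1-\alpha)\alpha^m(1-d).
\]
\end{thm}

The value is attained by suitable orientations of unbalanced complete bipartite graphs, and the
difficulty is the upper bound. The proof in~\cite{HMNW}, which is the only earlier one we know of,
tracks six parameters of an extremal digraph and rests on an appendix of sharp estimates for them.
The proof given here needs only rough estimates. Its tools are the AM--GM inequality, the union
bound and one use of Lagrange multipliers. No result of~\cite{HMNW} is assumed.

Section~\ref{s:pre} describes the argument, says which ideas come from~\cite{HMNW}, and collects
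four elementary lemmas. Section~\ref{s:lower} gives the construction and reduces the upper bound
to Lemma~\ref{l:main}, which is proved in Section~\ref{s:upper}. Section~\ref{s:remarks} comments
on smaller stars.

\section{Preliminaries}\label{s:pre}

\subsection{Proof outline}

We keep the framework of Hu, Ma, Norin and Wu. The vertices are split at degree $1/2$ into a
high-degree part $X$ and a low-degree part $Y$, stars are sorted by how they meet the parts, and
one shows that departures from a complete bipartite graph destroy more stars than they create.
The construction and the basic degree bounds are also theirs, as is the observation that, for
$\ell=1$, a vertex of $Y$ with few in-neighbors in $X$ is the center of few stars with leaves in $X$.
Three changes shorten the argument.
\begin{itemize}
\item We optimize over vertex weights, in the manner of Motzkin and Straus~\cite{MS}. Every
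vertex then lies in exactly the same weight of stars. This gives the estimates we need on $X$
in a few lines.
\item For each $x\in X$, a single number $\pi$, the proportion of potential stars at $x$ that
fail, controls both the missing edges at $x$ and the edges inside $Y$. We then compare with
$\OPT$ separately for each $x$, so no concave envelope is needed.
\item For $\ell=1$ there is a nearly extremal digraph with many edges inside $Y$. To exclude it,
\cite{HMNW} compares the weight $\alpha$ of $X$ with the maximum degree inside $Y$ to within a
factor $1+O(1/m)$. We use a symmetry instead. The main term is $\alpha p^kq$, where $p$ and $q$
are essentially the out- and in-degree of $x$, so the definition of $\OPT$ can also be applied with
$\alpha$ and $q$ exchanged. It is then enough to know $q/\alpha$ to within a factor of two.
\end{itemize}

\subsection{Probabilistic point of view}

From now on $k,\ell,m,c$ are as in Theorem~\ref{t:main}. Deleting both arcs of a $2$-cycle
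destroys no induced copy of $S_{k,\ell}$, so we consider only oriented graphs $G$. Let $\mu$ be a
probability distribution on $V=V(G)$, whose values we call \emph{weights}. Sample
$v_0,\dots,v_m$ independently from $\mu$, and let $\cS$ be the event that
\begin{itemize}
\item $v_0\to v_i$ for $1\le i\le k$, and $v_i\to v_0$ for $k<i\le m$;
\item no two of $v_1,\dots,v_m$ are adjacent (they may coincide).
\end{itemize}
An outcome in $\cS$ is a \emph{star}, with \emph{center} $v_0$ and \emph{leaves} $v_1,\dots,v_m$.
Put $s=s(G,\mu)=\Pr[\cS]$. If $\mu$ is uniform on $n$ vertices, then
$s=\frac{k!\,\ell!}{(m+1)!}\,i(S_{k,\ell},G)+O(1/n)$. Theorem~\ref{t:main} therefore follows from
the next statement.

\begin{thm}\label{t:weighted}
We have $s(G,\mu)\le\OPT$ for all $G$ and $\mu$. For each $n$ there is an $n$-vertex oriented
graph that has $s\ge\OPT-o(1)$ under the uniform distribution.
\end{thm}

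\subsection{Notation}

For $v\in V$ and $U\subseteq V$, let $N_U^+(v)$, $N_U^-(v)$ and $N_U(v)$ be the sets of
out-neighbors, in-neighbors and all neighbors of $v$ in $U$. Their weights are $\rho_U^+(v)$,
$\rho_U^-(v)$ and $\rho_U(v)$. The subscript is dropped when $U=V$. For $A,B\subseteq V$ let
\[
\rho(A,B)=\sum_{a\in A}\mu(a)\rho_B(a)=\rho(B,A).
\]
Let $\cS_{A,B}$ be the event that $\cS$ holds with the center in $A$ and all leaves in $B$, and
let $s_{A,B}$ be its probability. Finally, put $\kappa=k^k\ell^\ell$.

\subsection{Basic inequalities}

We use AM--GM in the following form, with $0^0=1$. If the integers $a_i\ge0$ have sum $a>0$ and
the reals $x_i\ge0$ have sum at most $t$, then
$\prod x_i^{a_i}\le(t/a)^a\prod a_i^{a_i}$. In particular,
\begin{equation}\label{e:amgm}
\alpha p^kq^\ell\le\frac{\kappa}{(m+1)^{m+1}}\le\OPT
\qquad\text{whenever }\alpha,p,q\ge0\text{ and }\alpha+p+q=1.
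\end{equation}
For the second inequality, take $\alpha=\frac1{m+1}$ and $d=\frac km$ in the definition of $\OPT$.

The first lemma counts the ways to complete a star.

\begin{lem}\label{l:complete}
Let $0\le j\le2$, let $v,u,u_1,\dots,u_j\in V$, and let $\mu(U)\le t$. Then
\begin{equation}\label{e:complete}
\sum_{i_1,\dots,i_j}\Pr\bigl[\cS,\text{ all other leaves lie in }U\bigm|
v_0=v,\ v_{i_1}=u_1,\dots,v_{i_j}=u_j\bigr]\le\kappa\Bigl(\frac t{m-j}\Bigr)^{m-j},
\end{equation}
where the sum is over ordered $j$-tuples of distinct indices from $\{1,\dots,m\}$. Moreover,
\begin{equation}\label{e:first}
\Pr[\cS,\ v_2,\dots,v_m\in U\mid v_0=v,\ v_1=u]\le c\,t^{m-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $P=\rho_U^+(v)$ and $Q=\rho_U^-(v)$, so $P+Q\le t$. Suppose that $a$ of $u_1,\dots,u_j$ are
out-neighbors of $v$ and $b$ are in-neighbors. The sum vanishes unless $a+b=j$, $a\le k$ and
$b\le\ell$. In that case it has at most $k^a\ell^b$ nonzero terms, each at most
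$P^{k-a}Q^{\ell-b}\le k^{k-a}\ell^{\ell-b}(t/(m-j))^{m-j}$. The left side of \eqref{e:first} is at
most $P^{k-1}Q^\ell\le ct^{m-1}$.
\end{proof}

The second lemma bounds missing and unwanted edges by a single failure probability.

\begin{lem}\label{l:defect}
Let $v\in V$ and $U\subseteq V$. Put $A=N_U^+(v)$, $B=U\setminus A$, $p=\mu(A)$ and $q=\mu(B)$.
There is $\pi\in[0,1]$ such that $\Pr[\cS_{V,U}\mid v_0=v]=(1-\pi)p^kq^\ell$ and
\[
\mu(U\setminus N(v))\le\pi,\qquad \rho(A,U)\le\pi,\qquad\text{and, if }\ell\ge2,\quad
\rho(U,U)\le\pi\mu(U)^2.
\]
\end{lem}

\begin{proof}
If $pq=0$, take $\pi=1$. Otherwise let $\pi$ be the probability that $\cS$ fails, given that
$v_0=v$, $v_1,\dots,v_k\in A$ and $v_{k+1},\dots,v_m\in B$. It fails if $v_m\notin N(v)$, and also
if any one of the pairs $v_1v_2$, $v_1v_m$, $v_{m-1}v_m$ is adjacent. Hence
\[
\mu(U\setminus N(v))\le\pi q,\quad \rho(A,A)\le\pi p^2,\quad \rho(A,B)\le\pi pq,
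\quad\text{and, if }\ell\ge2,\quad\rho(B,B)\le\pi q^2.
\]
The stated bounds follow, since $p+q=\mu(U)\le1$.
\end{proof}

The next inequality will absorb the edges inside $X$. A form of it appears in~\cite{HMNW}.

\begin{lem}\label{l:absorb}
If $0\le r\le\alpha$ and $0<\alpha\le(m-1)w$, then $(w+r)(\alpha-r)^{m-1}\le w\alpha^{m-1}$.
\end{lem}

\begin{proof}
We have $w+r\le w(1+(m-1)r/\alpha)\le w(1+r/\alpha)^{m-1}$ and $(1+r/\alpha)(\alpha-r)\le\alpha$.
\end{proof}

\begin{lem}\label{l:opt}
Let $k>\ell$. If $\alpha,p,q\ge0$ have sum $1$ and $\alpha\le\frac12$, then
$\alpha p^kq^\ell+cq\alpha^m\le\OPT$.
\end{lem}

\begin{proof}
The left side is $F(\alpha,d)$ with $d=p/(1-\alpha)\in[0,1]$, and both terms of $F$ are
non-increasing in $d$ on $[\frac km,1]$.
\end{proof}

\section{Lower bound and the main lemma}\label{s:lower}

We first recall the construction from~\cite{HMNW}.

\begin{lem}\label{l:lower}
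For each $n$ there is an $n$-vertex oriented graph that has $s\ge\OPT-o(1)$ under the uniform
distribution.
\end{lem}

\begin{proof}
We orient at random a complete bipartite graph with parts $X$ and $Y$, where
$|X|=\lfloor\alpha n\rfloor$, and show that $s$ has expectation $\OPT+o(1)$. If $k=\ell$, take an
optimal $\alpha$ and orient the edges uniformly and independently.

Let $k>\ell$ and put $d_0=\frac{k-1}{m-1}\in[\frac12,\frac km]$. The function
$d^{k-1}(1-d)^\ell$ on $[0,1]$ attains its maximum $c$ at $d_0$. So for $\alpha\le\frac12$ and
$d\le d_0$,
\[
F(\alpha,d)\le c\bigl(\alpha(1-\alpha)^md+(1-\alpha)\alpha^m(1-d)\bigr)\le F(\alpha,d_0).
\]
Thus there is an optimal pair $(\alpha,d)$ with $d\ge d_0$, and then $\theta=(1-d)/d_0\le1$.
Choose $Y'\subseteq Y$ of size $\lfloor\theta|Y|\rfloor$. Direct each edge between $X$ and $Y'$
towards $X$ independently with probability $d_0$, and direct all remaining edges towards $Y$.
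Up to $o(1)$, centers in $X$ contribute $\alpha(1-\alpha)^md^k(1-d)^\ell$ to the expectation, and
centers in $Y'$ contribute $\theta(1-\alpha)\alpha^md_0^k(1-d_0)^\ell=c(1-\alpha)\alpha^m(1-d)$.
\end{proof}

The upper bound comes down to the following lemma.

\begin{lem}\label{l:main}
Suppose that all weights are positive, that $s\ge\kappa/(m+1)^{m+1}$, and that
\begin{equation}\label{e:regular}
\sum_{i=0}^m\Pr[\cS\mid v_i=v]=(m+1)s\qquad\text{for every }v\in V.
\end{equation}
Then $s\le\OPT$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:weighted} from Lemma~\ref{l:main}]
By Lemma~\ref{l:lower}, only the upper bound remains. Given $G$, choose $\mu$ to maximize $s$,
and delete the vertices of weight zero. Now $s$ is a homogeneous polynomial of degree $m+1$ in the
weights, and its partial derivative with respect to $\mu(v)$ is the left side of
\eqref{e:regular}. At an interior maximum on the simplex these derivatives are all equal, and by
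Euler's identity their common value is $(m+1)s$. If $s>\OPT$, then by \eqref{e:amgm} all
hypotheses of Lemma~\ref{l:main} hold, a contradiction.
\end{proof}

\section{Proof of Lemma~\ref{l:main}}\label{s:upper}

\subsection{Further notation and first estimates}

Let
\[
X=\{v:\rho(v)\ge\tfrac12\},\qquad Y=V\setminus X,\qquad\alpha=\mu(X),\qquad
\tau=\frac1{m-1},\qquad\eps=\kappa\tau^{2m-2}.
\]
Call a star \emph{mixed} if it has leaves in both $X$ and $Y$, and let $s_0$ be the probability
of a mixed star. Then
\begin{equation}\label{e:split}
s=s_{X,Y}+s_0+s_{Y,Y}+s_{V,X}.
\end{equation}
Since $(1+1/n)^n<e$, we have $(m+1)^m<em^m<e^2m(m-1)^{m-1}$. As $m\ge6$, this gives
\begin{equation}\label{e:eps}
\frac\eps s\le\frac{(m+1)^{m+1}}{(m-1)^{2m-2}}
<e^2\cdot\frac{m(m+1)}{(m-1)^2}\cdot\frac1{(m-1)^{m-3}}
\le e^2\cdot\frac{42}{25}\cdot\frac1{125}<\frac1{10}.
\end{equation}

\begin{claim}\label{c:degree}
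We have $1-\rho(x)<\tau$ for all $x\in X$, and $\rho_Y(y)<\tau$ for all $y\in Y$.
\end{claim}

\begin{proof}
Let $t=1-\rho(v)$ if $v\in X$, and $t=\rho_Y(v)$ if $v\in Y$. In both cases $t\le\frac12$. We
bound the left side of \eqref{e:regular} using \eqref{e:complete}. Recall that all leaves of a star
are neighbors of the center and non-neighbors of each other.

A vertex $v\in X$ contributes at most $\kappa(\frac{1-t}m)^m$ as a center. As a leaf it
contributes at most $(1-t)\kappa(\frac t{m-1})^{m-1}\le\kappa t/(2m-2)^{m-1}$, because
$t(1-t)\le\frac14$ and $t\le\frac12$.

A vertex $v\in Y$ contributes at most $\kappa/(2m)^m$ as a center, and at most
$\kappa t/(2m-2)^{m-1}$ as a leaf of stars centered in $Y$. With $h=\rho_X(v)$, it contributes at
most $h\kappa(\frac{1-t-h}{m-1})^{m-1}\le\kappa(\frac{1-t}m)^m$ as a leaf of stars centered in $X$.

So in both cases
\[
\frac\kappa{(m+1)^m}\le(m+1)s\le
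\kappa\Bigl(\frac{1-t}m\Bigr)^m+\frac\kappa{(2m)^m}+\frac{\kappa t}{(2m-2)^{m-1}},
\]
and therefore
\[
1\le\Bigl(\frac{(m+1)(1-t)}m\Bigr)^m+\frac{e+2e^2mt}{2^m}.
\]
The right side is convex in $t$, so it suffices to show that it is less than $1$ at $t=\frac12$
and at $t=\tau$. At $t=\frac12$ it is at most $(2e+e^2m)/2^m<1$. At $t=\tau$, writing
$z=1/\binom m2$, the first term is
\[
(1-z)^m\le1-mz+\tbinom m2z^2=1-\tfrac2m,
\]
and the second is at most $(e+\frac{12}5e^2)/2^m<21/2^m<2/m$.
\end{proof}

Claim~\ref{c:degree} and \eqref{e:complete} show that, for all $x\in X$, $y\in Y$ and $v\in V$,
\begin{align}
\sum_{i=1}^m\Pr[\cS\mid v_0=v,\ v_i=x]&\le\kappa\Bigl(\frac\tau{m-1}\Bigr)^{m-1}=\eps,
\label{e:Xleaf}\\
\sum_{i=0}^m\Pr[\cS_{Y,Y}\mid v_i=y]&\le\kappa\Bigl(\frac{\rho_Y(y)}m\Bigr)^m+\eps\rho_Y(y)
\le2\eps\rho_Y(y).\label{e:Ystar}
\end{align}
In particular, $s_{Y,Y}\le2\eps\rho(Y,Y)\le2\tau\eps$.

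\begin{claim}\label{c:alpha}
We have $0<\alpha\le1/m$. For every $x\in X$, the quantity
$\sigma(x)=\Pr[\cS_{X,Y}\mid v_0=x]$ satisfies $\alpha\sigma(x)\ge\frac9{10}s$.
\end{claim}

\begin{proof}
Apply \eqref{e:regular} to $x\in X$. By \eqref{e:Xleaf}, the stars with $x$ as a leaf contribute at
most $\eps$, and so do the stars with center $x$ and a leaf in $X$. Hence
\[
(m+1)s-2\eps\le\sigma(x)\le(m+1)s.
\]
By \eqref{e:eps} the lower bound exceeds $ms$, so $s\ge s_{X,Y}\ge\alpha ms$ and $\alpha\le1/m$.
By \eqref{e:Xleaf} again, $s_0+s_{V,X}\le\alpha\eps$. Now \eqref{e:split} gives
$s\le\alpha(m+1)s+(\alpha+2\tau)\eps$. Thus $\alpha>0$, and
\[
\alpha\sigma(x)\ge\alpha(m+1)s-2\alpha\eps\ge s-(3\alpha+2\tau)\eps\ge s-\eps\ge\tfrac9{10}s.
\qedhere
\]
\end{proof}

For $x\in X$, apply Lemma~\ref{l:defect} with $v=x$ and $U=Y$. This yields sets $A_x=N_Y^+(x)$ and
$B_x=Y\setminus A_x$, and numbers $p,q,\pi$, which we regard as functions of $x$. Note that
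$\alpha+p+q=1$ and $\sigma(x)=(1-\pi)p^kq^\ell$. So, by Claim~\ref{c:alpha} and \eqref{e:eps},
\begin{equation}\label{e:large}
\alpha p^kq^\ell\ge\tfrac9{10}s\ge9\eps.
\end{equation}
Below, $\E$ denotes the average over $x\in X$ with weights $\mu(x)/\alpha$, and $\bar\pi=\E\pi$.

\begin{claim}\label{c:q}
For every $x\in X$ we have $q\ge\alpha/2$. If $\ell=1$, then also $q\le2\alpha$.
\end{claim}

\begin{proof}
Let $h=(\alpha+q)/2$. If either assertion fails, then $h^2\ge\frac98\alpha q$ and
$h^{\ell-1}\ge q^{\ell-1}$. Since $h+p+h=1$, \eqref{e:amgm} gives
$\frac98\alpha p^kq^\ell\le hp^kh^\ell\le\kappa/(m+1)^{m+1}\le s$. This contradicts \eqref{e:large}.
\end{proof}

\subsection{Missing edges between the parts}

\begin{claim}\label{c:mixed}
$s_{X,Y}+s_0\le\E[\alpha p^kq^\ell]-7\eps\bar\pi$.
\end{claim}

\begin{proof}
By \eqref{e:large}, $s_{X,Y}=\E[(1-\pi)\alpha p^kq^\ell]\le\E[\alpha p^kq^\ell]-9\eps\bar\pi$.

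A mixed star has at least $m-1$ pairs of leaf indices $(i,j)$ with $v_i\in X$ and $v_j\in Y$. We
count these by choosing first the non-adjacent vertices $x=v_i$ and $y=v_j$. By
Lemma~\ref{l:defect}, such pairs $(x,y)$ have total weight at most $\alpha\bar\pi$. The center lies
in $N(y)$, of weight less than $\frac12$, and the other leaves lie in $V\setminus N(x)$, of weight
less than $\tau$. So \eqref{e:complete} gives
\[
(m-1)s_0\le\frac{\alpha\bar\pi}2\,\kappa\Bigl(\frac\tau{m-2}\Bigr)^{m-2}
=\frac{\alpha\bar\pi}2\Bigl(\frac{m-1}{m-2}\Bigr)^{m-2}(m-1)^2\eps
\le\frac e2(m-1)^2\alpha\eps\bar\pi.
\]
As $\alpha\le1/m$, we get $s_0\le2\eps\bar\pi$.
\end{proof}

\subsection{Edges inside $Y$}

When $\ell=1$, the number $\pi$ does not control the edges inside $B_x$. For this case we define
\[
Z=\{y\in Y:\rho_X^-(y)\le c\alpha/4\},\qquad\zeta=\zeta(x)=\mu(Z\cap B_x)\le q.
\]

\begin{claim}\label{c:Y}
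If $\ell\ge2$, then $s_{Y,Y}\le2\eps\bar\pi$. If $\ell=1$, then
$s_{Y,Y}\le6\eps\bar\pi+\E[c\alpha q^k\zeta/4]$.
\end{claim}

\begin{proof}
If $\ell\ge2$, then $s_{Y,Y}\le2\eps\rho(Y,Y)\le2\eps\bar\pi$ by \eqref{e:Ystar} and
Lemma~\ref{l:defect}.

Let $\ell=1$, so that $m=k+1$ and $\eps=\tau^k$. Fix $x\in X$. Every star inside $Y$ is of at least
one of the following three kinds.

\emph{Stars meeting $A_x$.} By \eqref{e:Ystar} and Lemma~\ref{l:defect}, these have probability at
most $2\eps\rho(A_x,Y)\le2\eps\pi$.

\emph{Stars with $v_1\notin Z$.} By \eqref{e:first} and Claim~\ref{c:degree},
$\Pr[\cS_{Y,Y}\mid v_1=y]\le c\eps\rho_Y(y)$. For $y\in Y\setminus Z$ we have
$c<4\rho_X^-(y)/\alpha$. So these stars have probability at most
\[
\frac{4\eps}\alpha\sum_{y\in Y}\mu(y)\rho_X^-(y)\rho_Y(y)
=\frac{4\eps}\alpha\sum_{x'\in X}\mu(x')\rho(A_{x'},Y)\le4\eps\bar\pi.
\]

\emph{Stars inside $B_x$ with $v_1\in Z$.} Given $v_1=y\in Z\cap B_x$, put $r=\rho_{B_x}(y)$. The
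center lies in a set of weight $r$, and the other leaves in a set of weight $q-r$. By
\eqref{e:first}, AM--GM and Claim~\ref{c:q}, the conditional probability of such a star is at most
\[
cr(q-r)^k\le\frac{k^k}{(k+1)^{k+1}}\,cq^{k+1}\le\frac{cq^{k+1}}8\le\frac{c\alpha q^k}4.
\]
So these stars have probability at most $c\alpha q^k\zeta/4$.

Adding the three bounds and averaging over $x$ proves the claim.
\end{proof}

\subsection{The case $\ell\ge2$}

By \eqref{e:split} and Claims~\ref{c:mixed} and~\ref{c:Y},
\begin{equation}\label{e:rest}
s\le\E[\alpha p^kq^\ell]+s_{V,X}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l:main} for $k=\ell$]
Here $\kappa/m^m=2^{-m}$. Lemma~\ref{l:defect} with $v\in Y$ and $U=X$, and \eqref{e:complete}
with $v\in X$ and $U=N_X(v)$, give respectively
\[
s_{Y,X}\le(1-\alpha)\Bigl(1-\frac{\rho(X,X)}{\alpha^2}\Bigr)\frac{\alpha^m}{2^m}
\qquad\text{and}\qquad
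s_{X,X}\le\frac{\alpha^{m-1}}{2^m}\rho(X,X).
\]
Since $\alpha\le1-\alpha$, their sum $s_{V,X}$ is at most $2^{-m}(1-\alpha)\alpha^m$. Also
$\alpha p^kq^k\le2^{-m}\alpha(1-\alpha)^m$. So $s\le\OPT$ by \eqref{e:rest}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main} for $k>\ell\ge2$]
Fix $x\in X$ and put $r=\rho_X(x)$. Consider a star in $\cS_{V,X}$ with $v_1=x$. Its center lies in
$B_x\cup N_X(x)$, and its other leaves lie in $X\setminus N(x)$. By \eqref{e:first},
Claim~\ref{c:q} and Lemma~\ref{l:absorb},
\[
\Pr[\cS_{V,X}\mid v_1=x]\le c(q+r)(\alpha-r)^{m-1}\le cq\alpha^{m-1}.
\]
Now \eqref{e:rest} and Lemma~\ref{l:opt} give $s\le\E[\alpha p^kq^\ell+cq\alpha^m]\le\OPT$.
\end{proof}

\subsection{The case $\ell=1$}

\begin{proof}[Proof of Lemma~\ref{l:main} for $\ell=1$]
We repeat the last count, treating centers in $Z$ separately. Fix $x\in X$, put $r=\rho_X(x)$, and
consider a star in $\cS_{V,X}$ with $v_1=x$. If its center is $y\in Z\cap B_x$, then $v_m$ lies in
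$N_X^-(y)$, of weight at most $c\alpha/4$, and $v_2,\dots,v_k$ lie in $X$. The other possible
centers have weight at most $q-\zeta+r$. Therefore
\[
\Pr[\cS_{V,X}\mid v_1=x]\le c(q-\zeta+r)(\alpha-r)^k+c\alpha^k\zeta/4\le c\alpha^k(q-\zeta/4).
\]
The last step is Lemma~\ref{l:absorb} with $w=q-\zeta/2$, which applies because
$w\ge q/2\ge\alpha/4$. Together with \eqref{e:split} and Claims~\ref{c:mixed} and~\ref{c:Y}, this
yields
\[
s\le\E\Bigl[\alpha p^kq+c\alpha\Bigl(\bigl(q-\tfrac\zeta4\bigr)\alpha^k+\tfrac\zeta4\,q^k\Bigr)\Bigr]
\le\E\bigl[\alpha p^kq+\max\{cq\alpha^m,\ c\alpha q^m\}\bigr].
\]
We have $\alpha\le\frac16$ and $q\le2\alpha\le\frac13$. So Lemma~\ref{l:opt} applies both to
$(\alpha,p,q)$ and to $(q,p,\alpha)$, and gives
\[
\alpha p^kq+cq\alpha^m\le\OPT\qquad\text{and}\qquad qp^k\alpha+c\alpha q^m\le\OPT.
\]
Hence $s\le\OPT$.
\end{proof}

This completes the proof of Lemma~\ref{l:main}, and with it that of Theorem~\ref{t:main}.

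\section{Concluding remarks}\label{s:remarks}

\subsubsection*{Smaller stars}

Hu, Ma, Norin and Wu conjecture that the formula in Theorem~\ref{t:main} holds for all
$k\ge\ell\ge1$ with $k+\ell\ge3$. For $(k,\ell)=(2,1)$ it gives $81/400$, which has been confirmed
with flag algebras~\cite{BGK,HMNW}. Our proof depends on $m\ge6$ chiefly through \eqref{e:eps} and
the two endpoint checks in Claim~\ref{c:degree}, and we make no claim about smaller stars.

\end{document}
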